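\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\out}{\operatorname{out}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ring}[2]{\langle #1 : #2\rangle}

\title{Optimal and near-optimal lower bounds for history-based simplex pivot rules on abstract cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how slow three history-based pivot rules for the \emph{simplex} algorithm can be on Acyclic Unique Sink Orientations (AUSO) of the $n$-cube, where no rule makes more than $2^n-1$ steps. We show that Zadeh's least entered rule can make $\Omega(2^n)$ steps, for \emph{every} fixed tie-breaking list, and that so can Cunningham's round-robin rule with a suitable list. Both bounds are \emph{optimal} up to a constant factor. For Johnson's least-recently basic rule we prove a lower bound of $\Omega(2^n/n^{5/2})$, again for every tie-breaking list. The best previous bounds, due to Thomas, were $2^{n/6}$ for Zadeh's rule and $2^{n/4}$ for the other two.
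\end{abstract}

\section{Introduction}\label{sec:intro}

No pivot rule is known to make the simplex algorithm run in polynomial time. The first bad examples, the cubes of Klee and Minty \cite{km}, make the algorithm visit all $2^n$ vertices. They do so by using a few directions very often and others hardly ever. \emph{History-based} rules were proposed to prevent such behavior. Zadeh's \emph{least entered} rule \cite{zadeh} picks an improving direction that has been used least often. Cunningham's \emph{least-recently considered} rule \cite{cunningham} goes through the directions in round-robin order. The \emph{least-recently basic} rule, credited to Johnson in \cite{cunningham}, picks the improving variable that has been out of the basis for the longest time.

On abstract cubes all three rules are known to be exponential, but the known bounds are far below $2^n$. We show that this gap is an artifact of the constructions. In the worst case, the memory of these rules saves at most a constant factor (Zadeh, Cunningham) or a polynomial factor (Johnson) over visiting the whole cube.

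\subparagraph*{Unique Sink Orientations} (USO) are orientations of the hypercube in which every face has exactly one sink \cite{stickney,sw}. Acyclic ones (AUSO) model linear programs whose feasible region is a combinatorial cube, and a pivot rule traces a directed path in them. The sink of an AUSO can be found with $O(1.61^n)$ vertex evaluations deterministically \cite{sw}, and with $e^{\sqrt{(2+o(1))n}}$ expected evaluations by a recent randomized algorithm of Hansen and Zwick \cite{hz}. These algorithms may jump between vertices.

\subparagraph*{Prior work and open questions.}
Friedmann \cite{friedmann} gave a subexponential lower bound for Zadeh's rule on linear programs. Avis and Friedmann \cite{af} gave an exponential one for Cunningham's rule, which yields $\Omega(2^{n/5})$ on AUSO. The closest work to ours is by Thomas \cite{thomas}. He proved the bounds $2^{n/4}$ for Cunningham's rule, $2^{n/4}$ for Johnson's rule and $2^{n/6}$ for Zadeh's rule on AUSO, each for one particular list of the directions.

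Disser, Friedmann and Hopp \cite{dfh} later obtained an exponential bound for Zadeh's rule on linear programs and games, with a specially designed tie-breaking rule. Their counter spends twelve binary choices per bit, so it does not improve the exponent on cubes. The recent bounds for ranking-based rules \cite{dlmm} restrict the memory of the rule and are not exponential. To our knowledge, the bounds of \cite{thomas} are still the best on AUSO.

Aoshima, Avis, Deering, Matsumoto and Moriyama \cite{aoshima} studied the other end of the scale. They found by computer that Zadeh's rule, with freely chosen ties, can follow a Hamiltonian path in every dimension up to 9. They also proved that Johnson's rule cannot do so for $n\ge3$. For general $n$, the worst case of Zadeh's rule was thus only known to lie between $2^{n/6}$ and $2^n-1$. Both \cite{aoshima} and \cite{thomas} remark that no non-trivial upper bound is known for it.

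\subparagraph*{Our results.}
We prove the following lower bounds on $n$-dimensional AUSO.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Rule & Thomas \cite{thomas} & This paper & List\\
\hline
Cunningham (Theorem~\ref{thm:cunn}) & $2^{n/4}$ & $2^{n-10}$ & a suitable one\\
Johnson (Theorem~\ref{thm:johnson}) & $2^{n/4}$ & $\Omega(2^n/n^{5/2})$ & any\\
Zadeh (Theorem~\ref{thm:zadeh}) & $2^{n/6}$ & $2^{n-14}$ & any\\
\hline
\end{tabular}
\end{center}
Theorem~\ref{thm:zadeh} is our main result. It determines the worst case of Zadeh's rule to be $\Theta(2^n)$, whichever fixed order breaks the ties. In particular, no $o(2^n)$ upper bound for this rule can be derived from the AUSO axioms. Theorem~\ref{thm:cunn} is also optimal up to a constant and serves as a warm-up. Theorem~\ref{thm:johnson} gives the optimal base of the exponent but leaves a polynomial gap. We do not settle the Hamiltonian path question.

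\subparagraph*{Our methods.}
The earlier constructions are recursive: they pay several dimensions for each doubling of the path. Ours are not. We first design the path, and then turn it into a directed path by reorienting disjoint faces of the uniform orientation (Lemma~\ref{lem:zigzag}). The tool for this is the Reorientation lemma of Schurr and Szab\'o \cite{ss}. Reversing disjoint \emph{edges} of the uniform orientation is the idea behind Matou\v{s}ek's lower bounds on the number of USO and AUSO \cite{matousek}.

For Cunningham's and Zadeh's rules we arrange the coordinates in a ring. A run of about $\log_2 n$ ones, the \emph{marker}, travels around the ring. The other coordinates hold an almost arbitrary word, whose letters are copied across the marker as it passes. This keeps all directions busy without losing the word. The marker costs a factor of order $n$ in the number of words, and this factor is regained because the marker has $n/2$ positions. Long runs are a classical synchronization device \cite{gilbert}, and we enumerate the words by the cycle-joining method known from de Bruijn sequences \cite{fredricksen}.

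For Johnson's rule the path is random. We show that it works with positive probability by an induction in the style of the Lov\'asz Local Lemma and of Rosenfeld's counting argument \cite{rosenfeld}.

\subparagraph*{Lower bounds on AUSO.}
As in \cite{thomas}, our bounds concern the abstract setting. We make no claim that our orientations are realizable by linear programs.

\section{Preliminaries}\label{sec:prel}

Let $C$ be a set of $n$ \emph{coordinates}. The vertices of the cube $Q^C$ are the subsets of $C$, and two vertices are adjacent if they differ in one coordinate. A \emph{face} is a set $[Y,X]=\{v : Y\subseteq v\subseteq X\}$ with $Y\subseteq X$; it is \emph{spanned} by the coordinates in $X\setminus Y$. An orientation is described by its \emph{outmap}: $\out(v)$ is the set of coordinates of the edges that leave $v$. It is a USO if every face has a unique sink, and an AUSO if it is also acyclic. An $n$-AUSO is an AUSO of an $n$-dimensional cube.

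Each coordinate $c$ has two \emph{directions}. The \emph{forward} direction $+c$ adds $c$ to the current vertex, and the \emph{backward} direction $-c$ removes it. The direction $+c$ is \emph{available} at $v$ if $c\in\out(v)\setminus v$, and $-c$ is available if $c\in\out(v)\cap v$. A pivot rule moves along available directions until it reaches the global sink. In the \emph{uniform} orientation, $\out(v)=C\setminus v$, all edges are forward.

A \emph{list} is a linear order on the $2n$ directions. Permuting the coordinates, and exchanging $+c$ with $-c$ for some $c$, are symmetries of the cube. So, when we are given a list and may choose the AUSO and the starting vertex, we may assume that the list is \emph{normalized}: $-c$ precedes $+c$ for every $c$. We may also name the coordinates as we please.

We use two lemmas of Schurr and Szab\'o.

\begin{lemma}[Product \cite{ss}]\label{lem:product}
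Let $C$ be the disjoint union of $C'$ and $C''$. Let $\out'$ be an AUSO on $Q^{C'}$ and, for each $u\subseteq C'$, let $\out_u$ be an AUSO on $Q^{C''}$. Then $\out(v)=\out'(v\cap C')\cup\out_{v\cap C'}(v\cap C'')$ is an AUSO on $Q^C$.
\end{lemma}

\begin{lemma}[Reorientation \cite{ss}]\label{lem:reorientation}
Let $F$ be a face of a USO whose vertices all have the same outmap on the coordinates that do not span $F$. If the edges inside $F$ are reoriented according to any USO, the result is a USO.
\end{lemma}

A \emph{zigzag} is a walk in the cube of the form
\[
X_0\searrow Y_0\nearrow X_1\searrow Y_1\nearrow\cdots\searrow Y_r\nearrow X_{r+1}.
\]
Each \emph{descent} $\searrow$ is a possibly empty sequence of backward steps, and each \emph{ascent} $\nearrow$ is a non-empty sequence of forward steps. The zigzag is \emph{admissible} if:
\begin{enumerate}
\item[(Z1)] For $0\le i\le r$, the set $X_i\setminus Y_i$ contains neither the coordinate added last before $X_i$ (if $i\ge1$) nor the coordinate added first after $Y_i$.
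\item[(Z2)] $Y_j\not\subseteq X_i$ whenever $0\le i<j\le r$.
\end{enumerate}
The next lemma produces all the orientations in this paper.

\begin{lemma}[Zigzag]\label{lem:zigzag}
For every admissible zigzag $P$ there is an AUSO in which $P$ is a directed path, and in which a backward direction is available at a vertex of $P$ only if it is the next step of $P$.
\end{lemma}

\begin{proof}
For $0\le i\le r$ let $F_i=[Y_i,X_i]$. By (Z2),
\begin{equation}\label{eq:order}
x\in F_j,\quad y\in F_i,\quad x\subseteq y\quad\Longrightarrow\quad j\le i.
\end{equation}
In particular, the faces $F_i$ are pairwise disjoint.

Start from the uniform orientation. Let $f_1,\dots,f_d$ be the coordinates of the descent from $X_i$ to $Y_i$, in order. Reorient $F_i$ as follows. At $x\in F_i$, the coordinate $f_1$ is outgoing if and only if $f_1\in x$. For $k\ge2$, the coordinate $f_k$ is outgoing if and only if $x$ contains exactly one of $f_{k-1},f_k$. This is an AUSO of $F_i$, by Lemma~\ref{lem:product} applied one coordinate at a time. At a vertex of the descent, the only outgoing edge inside $F_i$ is the next edge of the descent, and at $Y_i$ there is none.

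On the coordinates that do not span $F_i$, all vertices of $F_i$ have outmap $C\setminus X_i$. Reorienting the other faces does not change this, as they are disjoint from $F_i$. So, by Lemma~\ref{lem:reorientation}, reorienting all the faces gives a USO.

Call an edge \emph{external} if it lies inside none of the $F_i$. External edges are forward. A non-empty directed path of external edges from $F_j$ to $F_i$ has $j\le i$ by \eqref{eq:order}. Moreover $j\ne i$, because a forward path between two vertices of a face stays in that face. A directed cycle can neither consist of external edges only nor stay in one $F_i$. Hence it would alternate between faces and external paths, and the index of the face would increase at each change. So the USO is acyclic.

Finally, let $y\ne Y_i$ be a vertex of the ascent from $Y_i$, with $y\neq X_{i+1}$ if $i<r$. Suppose that $y\in F_j$. Then $Y_i\subseteq X_j$ and $Y_j\subseteq X_{i+1}$, so $j\in\{i,i+1\}$. But $y$ contains the coordinate added first after $Y_i$, which is not in $X_i$ by (Z1). If $i<r$, then $y$ also lacks the coordinate added last before $X_{i+1}$, which is in $Y_{i+1}$ by (Z1). Hence $y$ lies in none of the faces. Therefore all edges at $y$, and all edges of the ascents, are external and thus forward.
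\end{proof}

Consequently, a rule that ranks the directions by their history follows $P$ in this AUSO, provided that it ranks each step of $P$ above every other direction $+c$ with $c$ not in the current vertex.

\section{A warm-up: Cunningham's rule}\label{sec:cunn}

\begin{theorem}\label{thm:cunn}
For every $n\ge24$ there is an $n$-AUSO on which Cunningham's rule, with a suitable starting vertex and list, makes more than $2^{n-10}$ steps.
\end{theorem}

This section also sets up the ring and the enumeration of words that we use again for Zadeh's rule. In both cases it suffices to treat even $n$, at the price of a factor 2. Indeed, by Lemma~\ref{lem:product} we can add a coordinate whose edges all point into the old cube, and its directions are then never available.

\subparagraph*{The rule.}
The rule has a list $L$. A pointer starts at the first entry of $L$ and runs through $L$ cyclically. Whenever it reaches a direction that is available at the current vertex, the rule takes that step.

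\subparagraph*{The ring and the schedule.}
Let $n\ge24$ be even, and call the coordinates $c_0,\dots,c_{n-1}$, with indices modulo $n$. For a binary word $z$ of length $n$, let $\ring{p}{z}$ be the vertex whose characteristic vector, read in the order $c_p,c_{p+1},\dots,c_{p-1}$, is $z$. The \emph{weight} $\wt(z)$ of a word is its number of ones.

Let $a$ be the odd integer with
\begin{equation}\label{eq:a}
2n\le 2^a<8n .
\end{equation}
Let $N=n-a-2$ in this section, and $N=n-a-6$ in Section~\ref{sec:zadeh}. In both cases $N$ is odd. Also $N\ge a+2$, since $2a+8<2\log_2n+14\le n$.

A word $W\in\{0,1\}^N$ is \emph{legal} if, read cyclically, it does not contain $a$ consecutive ones. A \emph{node} is a pair $(p,W)$, where the \emph{anchor} $p$ is an even residue modulo $n$ and $W$ is legal.

\begin{lemma}[Schedule]\label{lem:schedule}
There is a sequence of pairwise distinct nodes $(p_j,W_j)$, $0\le j\le r+1$, with $p_j=2j \bmod n$ and the following properties.
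\begin{enumerate}[(i)]
\item For $j\le r$ we have $W_j=u_jV_j$ and $W_{j+1}=V_ju'_j$, where $u_j$ and $u'_j$ have length $2$ and $\wt(u'_j)\ge\wt(u_j)$.
\item $W_0=W_1=0^N$, and $W_r$ begins with $000$.
\item At least $n2^{N-5}$ indices $j\le r$ have $u_j=00$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a node \emph{good} if its word begins with $000$. A random word of length $N-3$ contains $a$ consecutive ones with probability at most $N2^{-a}\le1/2$. So there are at least $(n/2)2^{N-4}=n2^{N-5}$ good nodes. Turning a one into a zero keeps a node good, so the weights of good nodes form an interval $0,\dots,w^*$.

Fix $w\le w^*$, and let $\mathcal N_w$ be the set of nodes of weight $w$. We define two permutations of $\mathcal N_w$. The first is $\sigma(p,uV)=(p+2,Vu)$, where $u$ has length 2. The second, $\tau$, swaps the first two letters of the word if the result is legal, and otherwise does nothing. It is an involution.

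\emph{Step 1: $\sigma$ and $\tau$ generate a transitive group.}
As $\sigma$ runs through all anchors, it suffices to connect nodes with the same anchor. The permutation $\sigma^{-k}\tau\sigma^k$ keeps the anchor and swaps the letters in positions $2k$ and $2k+1$ modulo $N$, if the result is legal. Since $N$ is odd, every pair of cyclically adjacent positions occurs. So we must connect any two legal words of weight $w$ by swaps of cyclically adjacent letters, through legal words.

This is trivial for $w=0$, so let $w\ge1$, and let $z=N-w\ge3$. Repeat a word periodically in both directions, and list the positions of its zeros as an increasing sequence $(x_i)_{i\in\mathbb Z}$. Then $x_{i+z}=x_i+N$, and the word is legal exactly if all gaps $x_{i+1}-x_i$ are at most $a$. The average gap $N/z$ is larger than 1. It is smaller than $a$, because some legal word of weight $w$ has two adjacent zeros.

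Given two legal words, shift the indices so that their sequences satisfy $x_i\le x'_i$ for all $i$. Suppose that $x\ne x'$, and let $J$ be the set of indices where $x'_i-x_i$ attains its maximum, which is positive. For $i\in J$ we have
\[
x_{i+1}-x_i=1\ \Rightarrow\ i+1\in J,\qquad\qquad x_i-x_{i-1}=a\ \Rightarrow\ i-1\in J .
\]
Start at any $i\in J$. Move right while the gap to the right is 1, and then move left while the gap to the left is $a$. Both phases end, since $1<N/z<a$. We arrive at an $i\in J$ with $x_{i+1}-x_i>1$ and $x_i-x_{i-1}<a$. Increasing $x_i$ and its periodic copies by one is a legal swap. It preserves $x\le x'$ and decreases $\sum_{i=1}^z(x'_i-x_i)$. Repeating this, we reach $x'$.

\emph{Step 2: one cycle through $\mathcal N_w$.}
Consider the permutations $\phi=\sigma\tau'$, where $\tau'$ is a product of some of the disjoint transpositions that make up $\tau$. Choose one with the fewest cycles. If $y$ and $\tau y$ were in different cycles of $\phi$, then adding their transposition to $\tau'$, or removing it, would merge these cycles. So every cycle of $\phi$ is closed under $\tau$, hence under $\tau'$, and hence under $\sigma=\phi\tau'$. By Step 1, $\phi$ is a single cycle. It maps $(p,uV)$ to a node $(p+2,Vu')$ with $\wt(u')=\wt(u)$.

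\emph{Step 3: joining the weights.}
Start at $(0,0^N)$. On entering $\mathcal N_w$ with $w\le w^*$, follow its cycle until every good node of $\mathcal N_w$ has been visited. The current node is then a good node $(p,00V)$. Move to $(p+2,V01)$. This word is legal, since $V$ begins with 0 and so the new one is isolated. It has weight $w+1$. Stop on reaching weight $w^*+1$. No node is repeated, and every good node occurs with an index $j\le r$. Properties (i)--(iii) follow.
\end{proof}

We call the move from node $j$ to node $j+1$ \emph{transition $j$}. The weights of the $W_j$ never decrease and the nodes are distinct. This gives a fact that we use several times:
\begin{equation}\label{eq:distinct}
\text{if $i<j$ and $p_i=p_j$, then $W_j$ has a one where $W_i$ has a zero.}
\end{equation}

\subparagraph*{The construction.}
Recall that $N=n-a-2$. Node $j$ is represented by the vertex $R_j=\ring{p_j}{W_j1^{a+2}}$. Transition $j$ descends from $R_j$ to a vertex $Y_j$ and then ascends to $R_{j+1}$:
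\[
\begin{array}{lclcccl}
R_j&=&\langle p_j:&u_j&V_j&11&1^a\rangle,\\
Y_j&=&\langle p_j:&u_j&V_j&u'_j&1^a\rangle,\\
R_{j+1}&=&\langle p_j:&11&V_j&u'_j&1^a\rangle.
\end{array}
\]
Within the descent, and within the ascent, the coordinates are changed from left to right.

If $u_j=11$, then $u'_j=11$ and the three vertices coincide. We call such a transition \emph{null}. Every other transition has a non-empty ascent. If $\nu$ null transitions follow one another, then the first of their words begins with $\min(2\nu,N)$ ones, so $2\nu<a$. By (ii), the first and the last transition are not null, and $W_{r+1}$ begins with 0.

Let $P$ be the zigzag formed by the non-null transitions.

\begin{lemma}
$P$ is admissible.
\end{lemma}

\begin{proof}
(Z1) The descent of transition $j$ removes only coordinates with index $p_j-a-2$ or $p_j-a-1$. The ascent after it starts with $c_{p_j}$ or $c_{p_j+1}$. Let $i$ be the last non-null transition before $j$, if there is one, and let $c_q$ be the last coordinate it adds. Then $c_q$ is the place of the last zero of $u_i$. The places $c_{q+1},\dots,c_{p_j-1}$ hold consecutive ones of $W_i$, so there are fewer than $a$ of them. Hence $c_q$ is one of $c_{p_j-a},\dots,c_{p_j-1}$, and it is not removed.

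(Z2) Suppose that $Y_j\subseteq R_i$ for non-null transitions $i<j$. Since $W_i$ is legal, any $a$ consecutive ones of $R_i$ belong to the maximal run of ones that contains its marker $1^{a+2}$. This run ends at $c_{p_i-1}$ or $c_{p_i}$, because $u_i\ne11$. Now $Y_j$ contains $c_{p_j-a},\dots,c_{p_j-1}$, and all anchors are even. Therefore $p_j=p_i-2d$ for some $d\ge0$ such that the $2d$ coordinates $c_{p_j},\dots,c_{p_i-1}$ are in $R_i$.

If $d=0$, then $W_j$ in $Y_j$ and $W_i$ in $R_i$ occupy the same coordinates, which contradicts \eqref{eq:distinct}. If $d\ge1$, then $R_{j+1}=Y_j\cup\{c_{p_j},c_{p_j+1}\}\subseteq R_i$. As $|R_{j+1}|\ge|R_i|$, we get $R_{j+1}=R_i$. From node $j+1$ on, and until the anchor reaches $p_i$, the word begins with $11$. Such a node is not the last one, and its transition is null. Thus $R_{j+d}=R_i$ and $p_{j+d}=p_i$, so node $j+d$ equals node $i$. This is a contradiction.
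\end{proof}

\subparagraph*{The behavior of the rule.}
Take the AUSO of Lemma~\ref{lem:zigzag} and start at $R_0$. Let $L$ be the concatenation, for $p=0,2,\dots,n-2$, of the groups
\[
(-c_{p+N},\ -c_{p+N+1},\ +c_p,\ +c_{p+1}).
\]
Every direction lies in exactly one group. The steps of transition $j$ belong to the group of $p_j$ and occur in the order of that group.

Suppose that the rule is at $R_j$ when the pointer enters the group of $p_j$. We check that it is at $R_{j+1}$ when the pointer leaves this group.
\begin{enumerate}[(1)]
\item An entry that is a step of transition $j$ is available when it is reached, and it is taken.
\item Any other forward entry is unavailable, since its coordinate is already in the vertex.
\item Any other backward entry is unavailable, since it is not the next step of $P$. Indeed, if transition $j$ is not null, the next step of $P$ belongs to transition $j$. Otherwise it belongs to a transition fewer than $a<n/2$ places later, and so to another group.
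\end{enumerate}
By induction the rule follows $P$. Each transition with $u_j=00$ has two forward steps. By (iii) and \eqref{eq:a}, $P$ has length at least $n2^{N-4}=n2^{n-a-6}>2^{n-9}$. Allowing for odd $n$, this proves Theorem~\ref{thm:cunn}.

\section{Near-optimal lower bound for Johnson's rule}\label{sec:johnson}

\begin{theorem}\label{thm:johnson}
There is a constant $\gamma>0$ such that, for all large $n$ and every tie-breaking list, there is an $n$-AUSO on which Johnson's rule, with a suitable starting vertex, makes at least $\gamma\,2^n/n^{5/2}$ steps.
\end{theorem}

\subparagraph*{The rule.}
The variable that enters along an available direction $\pm c$ left the basis at the most recent step along the coordinate $c$. So the rule can be stated as follows; this agrees with the definitions in \cite{aoshima,thomas}. Let $h(c)$ be the number of the most recent step along $c$, and let $h(c)=0$ if there was none. The rule takes the available direction whose coordinate minimizes $h$. Ties occur only among unused coordinates and are broken by the list.

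\subparagraph*{The construction.}
We will remove coordinates in an order $e_1,e_2,\dots$ and add them back in the same order, with a delay of about $n/2$ terms. Every vertex of the path is thus the complement of a window of this sequence. Put
\[
\beta=\lfloor\sqrt n/8\rfloor,\qquad b=8\beta,\qquad k=\lfloor n/b\rfloor-1,\qquad \ell=2k^2b .
\]
Let $m_0$ be the largest integer with $2m_0\le(k-2)b$ and $m_0+1\equiv6\beta\pmod b$. Then $m_0=n/2-O(\sqrt n)$ and $\ell=O(n^{3/2})$. Hence
\[
\mu:=\min_{m_0-4\beta<m\le m_0}\binom n{m+1}=\Omega\Big(\frac{2^n}{\sqrt n}\Big),\qquad
K:=\Big\lfloor\frac{\mu}{16(n+1)\ell}\Big\rfloor=\Omega\Big(\frac{2^n}{n^3}\Big).
\]
Let $t^*=4\beta K-1$. For $m_0\le t\le t^*$, the window at time $t$ has length $m(t)=m_0-\lfloor t/K\rfloor$. Note that $m(m_0)=m_0$ for large $n$. Given a sequence of coordinates $e_1,e_2,\dots$, define
\[
T_t=\{e_i : t-m(t)<i\le t\},\qquad B_t=T_t\cup\{e_{t+1}\}.
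\]

\begin{lemma}\label{lem:sequence}
For large $n$ there is a sequence of coordinates such that:
\begin{enumerate}
\item[(J1)] equal terms are more than $2m_0+b$ positions apart;
\item[(J2)] $T_s\not\subseteq B_t$ whenever $m_0\le s<t<t^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The random sequence.}
We maintain a partition of $C$ into \emph{blocks} $G_1,\dots,G_k$ of size $b$ and a \emph{reserve} $G_0$ of size $n-kb\ge b$. The initial partition is arbitrary. In a \emph{round} we first update the partition. Then we append $G_1,\dots,G_k$ to the sequence, each in a fresh uniformly random order. We call the $b$ positions filled by one block a \emph{segment}.

A \emph{stage} consists of $2k$ rounds, and so produces $\ell$ terms. Its updates, for $i=1,\dots,k$, are as follows.
\begin{itemize}
\item In round $2i-1$, choose a uniformly random $b$-subset $H$ of $C\setminus(G_1\cup\dots\cup G_{i-1})$. Exchange the elements of $H\setminus G_0$ with distinct elements of $G_0\setminus H$, chosen uniformly at random. There are enough of these, as $|G_0|\ge b$. Now $H\subseteq G_0$.
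\item In round $2i$, move $G_i$ into the reserve and make $H$ the new block $G_i$.
\end{itemize}
At the end of a stage the blocks are the $k$ chosen sets $H$. So the partition is then uniformly random, whatever happened before the stage.

No update moves a coordinate directly from one block to another. A coordinate that appears in two consecutive rounds therefore appears in the same block. Hence equal terms are more than $(k-1)b\ge2m_0+b$ positions apart, and (J1) always holds.

Call a pair $(s,t)$ that violates (J2) a \emph{conflict}. It is \emph{in stage $q$} if $e_{t+1}$ is produced in stage $q$. We claim that, given any outcome of the first $q-3$ stages,
\begin{equation}\label{eq:conflict}
\Pr[\text{there is a conflict in stage $q$}]\le1/8 .
\end{equation}
For $q\le3$ there is no conditioning. We treat recent and old values of $s$ separately.

\emph{Recent $s$.}
Suppose that $s$ lies in one of the stages $q-2,q-1,q$. There are at most $3\ell^2$ such pairs $(s,t)$. If $t-s<m_0+b$, then the first term of $T_s$ comes before all terms of $B_t$, and by (J1) it differs from them. So $(s,t)$ is not a conflict.

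Let $t-s\ge m_0+b$. Then every segment that meets the window $B_t$ starts after position $s$. The length of this window is congruent modulo $b=8\beta$ to a number between $2\beta$ and $6\beta$. So its two ends cannot both be at distance less than $\beta$ from a segment boundary. Hence some segment has exactly $j$ positions in the window, where $\beta\le j\le7\beta$.

Fix all random choices except the order within this segment. Then $T_s$ is fixed. The set $B_t$ is the union of a fixed set and a uniformly random $j$-subset of the block, and by (J1) the fixed set is disjoint from the block. So $B_t$ is uniformly distributed over $\binom bj\ge2^\beta$ sets. At most $n$ of them contain $T_s$, because $|B_t|\le|T_s|+1$. In total, the recent $s$ contribute a probability of at most $3\ell^2n2^{-\beta}$, which is below $1/16$ for large $n$.

\emph{Old $s$.}
Suppose that $s$ lies in the first $q-3$ stages, so that $T_s$ is fixed. The partition after stage $q-2$ is uniformly random, and the process treats all coordinates alike. So the distribution of the terms of stages $q-1$ and $q$ is invariant under permutations of $C$. The window $B_t$ lies within these two stages. Hence $B_t$ is a uniformly random set of size $m(t)+1$.

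There are at most $K$ values of $s$ with $m(s)=m(t)$, and each such $T_s$ is contained in at most $n$ sets of that size. There are at most $K$ values with $m(s)=m(t)+1$, and each such $T_s$ is contained in one. The remaining $T_s$ are too large. Summing over the at most $\ell$ values of $t$, the old $s$ contribute at most $\ell(n+1)K/\mu\le1/16$. This proves \eqref{eq:conflict}.

\emph{Avoiding all conflicts.}
Let $\pi_q$ be the probability that there is no conflict in stages $1,\dots,q$, with $\pi_q=1$ for $q\le0$. By \eqref{eq:conflict},
\[
\pi_q\ge\pi_{q-1}-\tfrac18\pi_{q-3}.
\]
It follows by induction that $\pi_q\ge\pi_{q-1}/2$ for all $q$, since the induction hypothesis gives $\pi_{q-3}\le4\pi_{q-1}$. So $\pi_q>0$ for all $q$, and some outcome has no conflict.
\end{proof}

Fix such a sequence, and let $X_t=C\setminus T_t$ and $Y_t=C\setminus B_t$. The zigzag $P$ starts at $X_{m_0}$ and ends at $X_{t^*}$. From $X_t$ it removes $e_{t+1}$ and reaches $Y_t$. It then adds the first term of $B_t$, or the first two in order if $m(t+1)<m(t)$, and reaches $X_{t+1}$.

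The coordinates added last before $X_t$ and first after $Y_t$ are $e_{t-m(t)}$ and $e_{t-m(t)+1}$. They differ from $e_{t+1}$ by (J1), so (Z1) holds. Condition (Z2) is exactly (J2). Thus $P$ is admissible, and we take the AUSO of Lemma~\ref{lem:zigzag}.

\subparagraph*{The behavior of the rule.}
Let the list be normalized. Rename the coordinates in the sequence so that $+e_1,\dots,+e_{m_0}$ are the last $m_0$ forward directions of the list, in this order.

Suppose that the rule has followed $P$ up to a vertex $v$. The coordinates outside $v$ are the terms $e_i$ of a window. Those with $i\le m_0$ are still unused. One with $i>m_0$ was last used in the step that left $X_{i-1}$. So the rule ranks the directions $+e_i$ of the window by increasing $i$.
\begin{enumerate}[(1)]
\item If the next step of $P$ is forward, it adds the first term of the window. This is the best of these directions.
\item Suppose that the next step is $-e_{t+1}$, from $X_t$, and that this is the first occurrence of $e_{t+1}$ in the sequence. Then $h(e_{t+1})=0$. In the list, $-e_{t+1}$ precedes $+e_{t+1}$, which precedes $+e_1,\dots,+e_{m_0}$. So $-e_{t+1}$ is ranked above all forward directions of the window.
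\item Suppose that the next step is $-e_{t+1}$, and that the previous occurrence of this coordinate is $e_s$. By (J1), $s\le t-2m_0$. The coordinate was last used when it was added back, before the path reached $X_{s+m_0}$. Every term of $T_t$ has index larger than $t-m_0\ge s+m_0$, so it was removed after the path reached $X_{s+m_0}$. Again $-e_{t+1}$ is ranked first.
\end{enumerate}
By Lemma~\ref{lem:zigzag}, the rule follows $P$. The length of $P$ is at least $t^*-m_0=\Omega(\beta K)=\Omega(2^n/n^{5/2})$, which proves Theorem~\ref{thm:johnson}.

\section{Optimal lower bound for Zadeh's rule}\label{sec:zadeh}

\begin{theorem}\label{thm:zadeh}
For every $n\ge24$ and every tie-breaking list, there is an $n$-AUSO on which Zadeh's rule, with a suitable starting vertex, makes more than $2^{n-14}$ steps.
\end{theorem}

\subparagraph*{The rule.}
For a direction $d$, let $h(d)$ be the number of times $d$ has been used so far. The rule takes an available direction that minimizes $h$. Among several such directions it takes the first in the list.

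\subparagraph*{The construction.}
In Section~\ref{sec:cunn}, the marker simply absorbed the ones that it met. Their coordinates were not used in that lap, so their counts would fall behind. We now let a short run of zeros travel ahead of the marker and erase each letter before the marker arrives. As a result, every coordinate is added exactly once per lap, whatever the word is.

As before, we may assume that $n$ is even. Let $a$ be as in \eqref{eq:a}, let $N=n-a-6$, and take the schedule of Lemma~\ref{lem:schedule}. Transition $j$ is represented by the ascent from $Y_j$ to $X_{j+1}$, where
\[
Y_j=\ring{p_j}{00\,00\;u_jV_ju'_j\;1^a},\qquad
X_{j+1}=\ring{p_j}{11\,00\;u_jV_ju'_j\;1^a}.
\]
This ascent adds $c_{p_j}$ and then $c_{p_j+1}$. For $j<r$, reading $Y_{j+1}$ from the old anchor gives
\[
Y_{j+1}=\ring{p_j}{11\,00\;00\,V_ju'_j\;u'_{j+1}1^{a-2}} .
\]
So $Y_{j+1}\subseteq X_{j+1}$. The descent between them erases $u_j$ ahead of the marker and writes $u'_{j+1}$ at its tail. It may use its coordinates in any order, and
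\begin{equation}\label{eq:descent}
X_{j+1}\setminus Y_{j+1}\subseteq\{c_{p_j+4},\ c_{p_j+5},\ c_{p_j-a},\ c_{p_j-a+1}\}.
\end{equation}

We want the path to start at $\emptyset$, so we modify its beginning. Since $W_0=W_1=0^N$, we have $X_1=\{c_{-a},\dots,c_{-1},c_0,c_1\}$. We put $X_0=\emptyset$, redefine $Y_0=\emptyset$, and let the first ascent add the elements of $X_1$ in the order just listed. Let $P$ be the resulting zigzag from $X_0$ to $X_{r+1}$. Its forward steps run through
\begin{equation}\label{eq:cyclic}
+c_{-a},\ +c_{-a+1},\ \dots,\ +c_{n-a-1}
\end{equation}
cyclically, without omissions.

\begin{lemma}\label{lem:zadehadm}
$P$ is admissible.
\end{lemma}

\begin{proof}
(Z1) The first descent is empty. The coordinates added last before $X_{j+1}$ and first after $Y_{j+1}$ are $c_{p_j+1}$ and $c_{p_j+2}$. Neither is in the set in \eqref{eq:descent}.

(Z2) No $Y_j$ with $j\ge1$ is contained in $X_0=\emptyset$. So suppose that $Y_j\subseteq X_{i+1}$, where $i\ge0$ and $j\ge i+2$.

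We first locate the anchor $p_j$. The word $u_iV_iu'_i$ does not contain $a$ consecutive ones, because any $a<N$ consecutive letters of it lie in $W_i$ or in $W_{i+1}$. Hence any $a$ consecutive ones of $X_{i+1}$ belong to the maximal run that ends at $c_{p_i+1}$. This applies to the elements $c_{p_j-a},\dots,c_{p_j-1}$ of $Y_j$. As all anchors are even,
\[
p_j=p_i+2-2d
\]
for some $d\ge0$ such that the $2d$ coordinates $c_{p_j},\dots,c_{p_i+1}$ are in $X_{i+1}$.

\emph{Case $d\le2$.}
Say that a vertex \emph{displays} the node $(p,W)$ if the $N$ coordinates starting at $c_{p+4}$ spell $W$. The vertex $X_{i+1}$ displays nodes $i$ and $i+1$, and $Y_j$ displays nodes $j$ and $j+1$. For $d=0,1,2$ we have $p_j=p_{i+1}$, $p_j=p_i$ and $p_{j+1}=p_i$, respectively. In each case $X_{i+1}$ displays an earlier node and $Y_j$ a later node with the same anchor. By \eqref{eq:distinct}, $Y_j\not\subseteq X_{i+1}$, a contradiction.

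\emph{Case $d\ge3$.}
The six coordinates $c_{p_j},\dots,c_{p_j+5}$ are all in $X_{i+1}$, while $Y_j$ spells $0000\,u_j$ on them. So $|X_{i+1}|-|Y_j|\ge6-\wt(u_j)$. On the other hand,
\[
|X_{i+1}|=a+2+\wt(u_i)+\wt(W_{i+1}),\qquad
|Y_j|=a+\wt(u_j)+\wt(W_{j+1}).
\]
Since $\wt(u_i)\le2$ and $\wt(W_{j+1})\ge\wt(W_{i+1})$, we get $|X_{i+1}|-|Y_j|\le4-\wt(u_j)$. This is again a contradiction.
\end{proof}

\subparagraph*{The behavior of the rule.}
Take the AUSO of Lemma~\ref{lem:zigzag} and start at $\emptyset$. Let the list be normalized, and name the coordinates so that the forward directions appear in it in the order \eqref{eq:cyclic}.

Suppose that the rule has followed $P$ up to a vertex $v\ne X_{r+1}$. Let $+c$ be the next forward step of $P$, and let $M=h(+c)$.
\begin{enumerate}[(1)]
\item We have $h(+c')=M+1$ if $+c'$ comes before $+c$ in \eqref{eq:cyclic}, and $h(+c')=M$ otherwise. So the rule ranks $+c$ first among all forward directions.
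\item Let $c'\in v$. Since the path started at $\emptyset$, we have $h(-c')=h(+c')-1$. So either $h(-c')=M-1$, or $h(-c')=M$ and $+c'$ comes before $+c$. In the latter case $-c'$ precedes $+c'$, and hence $+c$, in the list. In both cases the rule ranks $-c'$ above all forward directions.
\item If the next step of $P$ is backward, then it is the only available backward direction, and by (2) the rule takes it. Otherwise no backward direction is available, and by (1) the rule takes $+c$.
\end{enumerate}
By induction the rule follows $P$. There are at least $n2^{N-5}$ transitions, each with two forward steps. By \eqref{eq:a}, the length of $P$ is at least
\[
n2^{N-4}=n2^{n-a-10}>2^{n-13}.
\]
For odd $n$, we apply this to any $n-1$ of the coordinates, with the order that the list induces on their directions, and add the last coordinate as in Section~\ref{sec:cunn}. This proves Theorem~\ref{thm:zadeh}.

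\section{Conclusions}

On AUSO, the worst case of Zadeh's rule with any tie-breaking list is $\Theta(2^n)$, and so is that of Cunningham's rule with a suitable list. The worst case of Johnson's rule is $2^n$ up to a polynomial factor.

Some restriction on the ties is needed in Theorems~\ref{thm:johnson} and~\ref{thm:zadeh}, as was already noted for Zadeh's rule (see \cite{dfh}). Every vertex other than the sink has an outgoing edge in the face that it spans with the sink. So there is always a directed path to the sink that uses no coordinate twice, and both rules can follow it if the ties are chosen with knowledge of the instance.

Several questions remain. We have not optimized the constants, and our paths are far from Hamiltonian; whether Zadeh's rule can visit \emph{all} vertices in every dimension \cite{aoshima} is still open. We do not know whether the factor $n^{5/2}$ for Johnson's rule can be removed, or whether Theorem~\ref{thm:cunn} holds for every list. Finally, it would be interesting to find the right base of the exponent for the other three history-based rules of \cite{aoshima}, and for cubes that are realizable by linear programs.

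\end{document}
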